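\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\numberwithin{equation}{section}

\begin{document}

\title[Modulus of Continuity for Nonlinear Stochastic Wave Equations]
{Conditional Gaussian Approximation and the Exact Modulus of Continuity for Nonlinear Stochastic Wave Equations}
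\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact uniform modulus of continuity, including its constant, for the stochastic wave equation driven by Riesz noise of exponent $\beta$. The coefficients may be arbitrary Lipschitz functions in dimensions $k\le3$, and affine functions in higher dimensions. The constant is an explicit functional of the solution along backward light rays. For the linear equation, the constant left undetermined by Lee and Xiao equals $2\sqrt{(k+1)/(2-\beta)}$. We also compute the Hausdorff dimension of the sets of fast points.
\end{abstract}

\maketitle

\section{Introduction}

Fix $k\ge1$, suppose that $0<\beta<k\wedge2$ or $k=\beta=1$, and put $H=1-\beta/2$. The subject of this paper is the nonlinear stochastic wave equation
\begin{equation}\label{swe}
\frac{\partial^2}{\partial t^2}u(t,x)=\Delta u(t,x)+b(u(t,x))+\sigma(u(t,x))\dot W(t,x),\quad t\ge0,\ x\in\R^k,
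\end{equation}
with deterministic initial data. The centered Gaussian noise $\dot W$ has covariance $\delta(t-s)|x-y|^{-\beta}$, except that it is space-time white when $k=\beta=1$. Let $u_0(t,x)$ solve the free wave equation with the same initial data. We assume one of the following.
\begin{itemize}
\item[(A)] $k\le3$, the functions $\sigma$ and $b$ are globally Lipschitz, and on each strip $[0,T]\times\R^k$ the function $u_0$ is bounded and uniformly H\"older continuous of some order greater than $H$.
\item[(B)] $k\ge4$, the functions $\sigma$ and $b$ are affine, and the initial position and velocity are constants.
\end{itemize}
Random field solutions were constructed in \cite{Walsh,D99,DQ11} for $k\le3$ and in \cite{CD08} for $k\ge4$. H\"older continuity of every order less than $H$ is known from \cite{MS99,DS09} for $k=2,3$, and from \cite{CD08} for affine noise coefficients in higher dimensions.

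For the linear equation, where $\sigma=1$ and $b=u_0=0$, Lee and Xiao \cite[Theorem 3.1]{LX19} obtained a precise result by means of local nondeterminism. Let $d(p,p')=\|u(p)-u(p')\|_2$ and let $I$ be a compact box in $(0,\infty)\times\R^k$. They proved that
\begin{equation}\label{LX}
\lim_{\eps\to0+}\sup_{\substack{p,p'\in I\\ 0<d(p,p')\le\eps}}\frac{|u(p)-u(p')|}{d(p,p')\sqrt{\log(1+d(p,p')^{-1})}}=K\quad\text{a.s.}
\end{equation}
for some $K\in(0,\infty)$. The constant comes from a zero-one law and is not identified. Lee \cite{L22} extended their local nondeterminism to noise that is fractional in time. Recently Lee and Zhang \cite{LZ26} proved results of the type \eqref{LX} for general Gaussian fields from correlation bounds and Slepian's lemma, with upper and lower bounds for the constant. For the Brownian sheet, which is closely related to the case $k=\beta=1$, the constant was found by Orey and Pruitt \cite{OP73}.

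For nonlinear parabolic equations, exact moduli were obtained in \cite{HL25,QTWX26} by local linearization: a small increment of $u$ at $p$ is close to $\sigma(u(p))$ times the increment of the linear solution. Huang and Khoshnevisan \cite{HK16} showed that this fails for \eqref{swe}. For $k=\beta=1$ they proved a law of the iterated logarithm in time at a fixed point, whose constant involves the integral of $\sigma(u)^2$ along the two backward characteristics. In one dimension, mixed second differences do linearize \cite{HOO23,LW26}. We know of no exact uniform modulus for \eqref{swe} with nonconstant $\sigma$, in any dimension.

The main results of this paper are Proposition \ref{prop} and Theorem \ref{main}. Proposition \ref{prop} is a substitute for local linearization. It shows that small increments of $u$ are Gaussian up to a negligible error once we condition on the low spatial frequencies of the noise. Theorem \ref{main} gives the exact uniform modulus with its constant on any compact convex set, and so covers the temporal, spatial and joint moduli. For $k\ge2$ and a box $I\subset[0,\infty)\times\R^k$, it says that
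\begin{equation}\label{intro}
\lim_{\eps\to0+}\sup_{\substack{p,p+h\in I\\ 0<|h|\le\eps}}\frac{|u(p+h)-u(p)|}{|h|^H\sqrt{\log(1/|h|)}}=\sqrt{2(k+1)}\max_{p\in I,\,|h|=1}D(p,h)\quad\text{a.s.},
\end{equation}
where, for $p=(t,x)$, $h=(\tau,y)$ and an explicit constant $\gamma=\gamma(k,\beta)$,
\[
D(p,h)^2=\gamma\int_{\Sp^{k-1}}|\tau+y\cdot w|^{2-\beta}\int_0^t\sigma\big(u(s,x+(t-s)w)\big)^2\,ds\,dw .
\]
For $k=1$ the constant has a different form. The coefficients need not be differentiable, and $\sigma$ may vanish. Corollary \ref{cor} shows that the constant in \eqref{LX} is
\[
K=2\sqrt{\frac{k+1}{2-\beta}}
\]
for all $k$ and $\beta$, and Theorem \ref{fast} gives the Hausdorff dimension of the sets of fast points. We do not treat non-affine coefficients when $k\ge4$. To our knowledge, even the continuity of the solution is open in that generality.

\section{Conditional Gaussian Approximation}

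Write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. We regard $W$ as a cylindrical Wiener process on the real Hilbert space $\cH$ with norm
\[
\|f\|_\cH^2=c\int_{\R^k}|\widehat f(\xi)|^2|\xi|^{\beta-k}\,d\xi,\qquad c=\frac{\Gamma((k-\beta)/2)}{2^\beta\pi^{k/2}\Gamma(\beta/2)},
\]
where $c=1/(2\pi)$ if $k=\beta=1$. Thus $\|f\|_\cH^2=\iint|y-y'|^{-\beta}f(dy)f(dy')$ for Riesz noise, and $\cH=L^2(\R)$ for white noise. Let $\|\cdot\|_q$ be the norm of $L^q(\P)$. For predictable $\Phi$ and $q\ge2$, the Burkholder and Minkowski inequalities give
\begin{equation}\label{bdg}
\Big\|\int_0^t\langle\Phi(s),dW_s\rangle\Big\|_q^2\le C_q\int_0^t\big\|\,\|\Phi(s)\|_\cH\big\|_q^2\,ds .
\end{equation}

Fix $T>0$. The points $p=(t,x)$ and $p'=(t',x')$ always lie in $[0,T]\times\R^k$. Let $G$ be the fundamental solution of the wave equation, extended by zero to negative times. The distribution $G(t-s,x-\cdot)$ is supported in the ball of radius $T$ about $x$ and has Fourier transform
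\[
g_{p,s}(\xi)=e^{-ix\cdot\xi}\,\frac{\sin((t-s)_+|\xi|)}{|\xi|}.
\]
For a predictable field $Z$, let $G_pZ(s)=G(t-s,x-\cdot)Z(s,\cdot)$ and
\[
\cI[Z](p)=\int_0^t\langle G_pZ(s),dW_s\rangle,\qquad \cJ[Z](p)=\int_0^t\widehat{G_pZ(s)}(0)\,ds .
\]
If $k\le3$, then $G$ is a nonnegative measure and the product has its usual meaning. If $k\ge4$, we use only \emph{homogeneous} fields, that is, fields bounded in $L^2(\P)$ for which $Z(s,y)$ is obtained from $Z(s,0)$ by translating the noise by $y$. Such a field has a spectral representation $Z(s,y)=\int e^{iy\cdot\zeta}\mathcal Z_s(d\zeta)$, where $\mathcal Z_s$ is an orthogonal random measure whose control measure $\nu_s$ has mass $\|Z(s,0)\|_2^2$. The product is then defined by
\begin{equation}\label{spec}
\widehat{G_pZ(s)}(\xi)=\int g_{p,s}(\xi-\zeta)\,\mathcal Z_s(d\zeta).
\end{equation}
This is the $L^2$ limit obtained by mollifying $G$, as in \cite[Section 3]{CD08}, and it is the ordinary product when $Z$ is smooth in $y$. The solution of \eqref{swe} is the unique predictable field, bounded in $L^2(\P)$ on strips and homogeneous under (B), such that
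\begin{equation}\label{mild}
u=u_0+\cI[\sigma(u)]+\cJ[b(u)].
\end{equation}
Existence and uniqueness follow from Lemma \ref{basic}(i) below by the usual Picard iteration.

Let $\Lambda\ge2$. Splitting $\cH$ according to the frequencies $|\xi|\le\Lambda$ and $|\xi|>\Lambda$ splits $W$ into independent parts $W^\le$ and $W^>$, and $\cI$ into $\cI^\le+\cI^>$. Let $\cG$ be the $\sigma$-field generated by $W^\le$, and write $\overline Z=\E[Z\,|\,\cG]$. If $Z$ is adapted, then $\overline Z$ is adapted to the filtration of $W^\le$. Moreover,
\begin{equation}\label{cond}
\E\Big[\int_0^t\langle\Phi(s),dW_s\rangle\,\Big|\,\cG\Big]=\int_0^t\langle\overline{\Phi}(s),dW_s^\le\rangle,
\end{equation}
as one checks on elementary integrands. The fields below are adapted and continuous in $L^2(\P)$, and we use predictable versions of them.

Given $Z$, put $a_p(s,w)=Z(s,x+(t-s)w)$ for $s\le t$ and $w\in\Sp^{k-1}$. Define $\Phi_p(s)\in\cH$ by
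\begin{equation}\label{Phi}
\widehat{\Phi_p(s)}(\rho w)=\mathbf 1_{\{\rho>\Lambda\}}\frac{e^{-i\rho x\cdot w}}{2i\rho}\Big(e^{i(t-s)\rho}a_p(s,-w)-e^{-i(t-s)\rho}a_p(s,w)\Big),
\end{equation}
and let $\cX[Z](p)=\int_0^t\langle\Phi_p(s),dW^>_s\rangle$. The right side of \eqref{Phi} is Hermitian, so $\cX[Z]$ is real. Our approximating field is
\[
X=\cX[\overline S],\qquad\text{where } S=\sigma(u).
\]
When $k=1$, the surface measure $dw$ is the counting measure on $\{-1,1\}$. In that case $X=X^1+X^{-1}$, where $X^w$ is obtained by keeping $a_p(s,w)$ and replacing $a_p(s,-w)$ by zero. Finally, for $h=(\tau,y)\in\R\times\R^k$ and $z\in\R$, let
\[
\ell_w(h)=\tau+y\cdot w,\qquad V(p,w)=\int_0^tS(s,x+(t-s)w)^2\,ds,\qquad F(z)=\int_\Lambda^\infty\frac{\cos(\rho z)}{\rho^{1+2H}}\,d\rho .
\]
We write $Y=O_*(a)$ if $\|Y\|_q\le C_qa$ for every $q\ge2$, where $C_q$ does not depend on $\Lambda$ or on the points, directions and scales involved.

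\begin{proposition}\label{prop}
Assume {\rm(A)} or {\rm(B)}. Given $\cG$, the field $X$ is centered Gaussian. There is $\kappa>0$ such that, for all $\Lambda\ge2$ and $|p-p'|\le1/\Lambda$,
\begin{equation}\label{approx}
u(p')-u(p)=X(p')-X(p)+O_*\big(|p-p'|\Lambda^{1-H}\sqrt{\log\Lambda}+\Lambda^{-H-\kappa}\big),
\end{equation}
and, for all $p$ and $p'$,
\begin{equation}\label{cov}
\E[X(p)X(p')\,|\,\cG]=\frac c2\int_{\Sp^{k-1}}V(p,w)F(\ell_w(p'-p))\,dw+O_*\big(\Lambda^{-2H}(|p-p'|^\kappa+\Lambda^{-\kappa})\big).
\end{equation}
If $k=1$, each $X^w$ is also conditionally centered Gaussian, and it satisfies \eqref{cov} with only the term $w$ of the integral.
\end{proposition}

\begin{remark}
Formula \eqref{Phi} is the geometric optics approximation of $G_pZ(s)$. Making the coefficient of a high random frequency depend only on lower frequencies is an idea from the theory of dispersive equations with random data \cite{B21,DNY24}. Here we implement it by conditional expectation, which requires no derivatives of $\sigma$ or $b$. The main difficulty occurs for $k=2,3$. There the direct bound on the nonlinear error is as large as the increment itself, and the gain comes from cancellation over the light cone.
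\end{remark}

We need three lemmas. For given $q\ge2$ and $0<\eps\le1/2$, let
\[
N_t(Z)=\sup_p\|Z(p)\|_q,\qquad M_t(Z)=\sup_{|p-p'|\le\eps}\|Z(p)-Z(p')\|_q,
\]
where the points range over $[0,t]\times\R^k$. We write $N=N_T$ and $M=M_T$.

\begin{lemma}\label{basic}
Let $Z$ be predictable with $N(Z)<\infty$. If $k\ge4$, assume that $Z$ is homogeneous and $q=2$.
\begin{itemize}
\item[(i)] If $\mathcal K$ is one of $\cI,\cI^\le,\cI^>,\cJ$, then $N_t(\mathcal K[Z])^2\le C\int_0^tN_s(Z)^2ds$.
\item[(ii)] If $k\notin\{2,3\}$, then
\[
M(\cI[Z])\le C\eps^HN(Z),\qquad M(\cI^\le[Z])+M(\cJ[Z])\le C\eps\Lambda^{1-H}N(Z).
\]
\item[(iii)] If $k\in\{2,3\}$, then $N(\cI^>[Z])\le C\Lambda^{-H}\sqrt{\log\Lambda}\,N(Z)$ and
\[
M_t(\cI^\le[Z])^2+M_t(\cJ[Z])^2\le C\int_0^tM_s(Z)^2ds+C\eps^2\Lambda^{2-2H}(\log\Lambda)N(Z)^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We use \eqref{bdg} throughout, together with
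\begin{equation}\label{ball}
\int_{|\xi|\le\Lambda}|\xi|^{\beta-k}d\xi=C\Lambda^{2-2H}.
\end{equation}
First let $k\ge4$. We have $|g_{p,s}(\xi)|\le T\wedge|\xi|^{-1}$, and $|g_{p,s}(\xi)-g_{p',s}(\xi)|\le2(\eps\wedge|\xi|^{-1})$ if $|p-p'|\le\eps$. By the rearrangement inequality, for all $a>0$ and $\zeta\in\R^k$,
\[
\int|\xi|^{\beta-k}\big(a^2\wedge|\xi-\zeta|^{-2}\big)d\xi\le\int|\xi|^{\beta-k}\big(a^2\wedge|\xi|^{-2}\big)d\xi=Ca^{2H}.
\]
Now (i) and (ii) follow from \eqref{spec}, \eqref{ball} and the isometry $\E|\int f\,d\mathcal Z_s|^2=\int|f|^2d\nu_s$.

Next let $k\le3$. For a nonnegative measure $\mu$, a nonnegative kernel $\Psi$ and a random function $f$, the Minkowski and H\"older inequalities give
\begin{equation}\label{pos}
\Big\|\iint f(y)f(y')\Psi(y-y')\mu(dy)\mu(dy')\Big\|_{q/2}\le\sup_y\|f(y)\|_q^2\iint\Psi(y-y')\mu(dy)\mu(dy').
\end{equation}
Taking for $\Psi$ the covariance kernel of the noise proves (i), because $G(r,\cdot)$ has bounded mass and bounded $\cH$-norm for $r\le T$. If $k=1$ and $|p-p'|\le\eps$, then $|G(t-s,x-\cdot)-G(t'-s,x'-\cdot)|$ is bounded by the sum of the indicators of two intervals of length $2\eps$. This sum has $\cH$-norm at most $C\eps^H$ and integral $4\eps$. Hence (ii) follows from \eqref{pos} and \eqref{ball}.

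For (iii) we compare the kernels by dilation, as in \cite{DS09}. The measure $G(1,dy)$ is a probability measure on the closed unit ball. For a random function $f$ on this ball, let $[f]=\sup_y\|f(y)\|_q$ and
\[
Q_{r,x}f(\xi)=\int e^{-i\xi\cdot(x-ry)}f(y)\,G(1,dy),\qquad 0\le r\le T.
\]
Then $\widehat{G_pZ(s)}=rQ_{r,x}f$ with $r=(t-s)_+$ and $f(y)=Z(s,x-ry)$. Clearly $\|Q_{r,x}f(\xi)\|_q\le[f]$. By \eqref{pos} with a Gaussian kernel, for $R\ge2$,
\begin{equation}\label{trace}
\Big\|\int_{|\xi|\le R}|rQ_{r,x}f|^2d\xi\Big\|_{q/2}\le C[f]^2\int e^{-|\xi|^2/R^2}\big(T^2\wedge|\xi|^{-2}\big)d\xi\le C[f]^2R^{k-2}\log R .
\end{equation}
Summing over the dyadic annuli outside the ball of radius $\Lambda$, with weight $|\xi|^{\beta-k}$, gives the bound on $\cI^>[Z]$. Summing over those inside the ball and using \eqref{ball} gives
\begin{equation}\label{low}
\Big\|\int_{|\xi|\le\Lambda}\big(1+r^2|\xi|^2\big)|Q_{r,x}f|^2|\xi|^{\beta-k}d\xi\Big\|_{q/2}\le C[f]^2\Lambda^{2-2H}\log\Lambda .
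\end{equation}
Let $|p-p'|\le\eps$, let $r',f'$ correspond to $p'$, and write
\[
r'Q_{r',x'}f'-rQ_{r,x}f=r'Q_{r',x'}(f'-f)+\big(r'Q_{r',x'}f-rQ_{r,x}f\big).
\]
Since $[f'-f]\le2M_s(Z)$, the first term is bounded as in (i) and produces the integral in (iii). For the second term we keep $f$ fixed and integrate the derivatives
\[
\partial_r(rQ_{r,x}f)=Q_{r,x}f+i\sum_j\xi_j\,rQ_{r,x}(y_jf),\qquad\partial_{x_j}(rQ_{r,x}f)=-i\xi_j\,rQ_{r,x}f
\]
along the segment from $(r,x)$ to $(r',x')$, whose length is at most $\eps$. Then \eqref{low} completes the bound for $\cI^\le[Z]$. The same decomposition at $\xi=0$ gives the bound for $\cJ[Z]$.
\end{proof}

The next lemma is essentially known \cite{MS99,DS09,CD08}. We include the short proof for our assumptions.

\begin{lemma}\label{holder}
For all $q\ge2$ and $0<\alpha<H$, we have $N(u)<\infty$ and $\|u(p)-u(p')\|_q\le C|p-p'|^\alpha$. In particular, $u$ has a version that is locally H\"older continuous of every order less than $H$.
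\end{lemma}

\begin{proof}
Assume (A), or (B) with $q=2$. Lemma \ref{basic}(i), applied to the Picard iterates, gives $N(u)<\infty$. If $k\notin\{2,3\}$, then \eqref{mild} and Lemma \ref{basic}(ii) with $\Lambda=2$ give $M(u)\le C\eps^H$. If $k\in\{2,3\}$, then Lemma \ref{basic}(iii) with $\Lambda=1/\eps$ and Gronwall's lemma give $M(u)\le C\eps^H\sqrt{\log(1/\eps)}$.

Now assume (B) and $q>2$. Let $\varrho=(q-1)^{-1/2}$, and let $P_\varrho$ be the operator that multiplies the $n$th Wiener chaos by $\varrho^n$. Nelson's theorem \cite[Chapter 5]{J97} states that $\|P_\varrho Y\|_q\le\|Y\|_2$. The operator $P_\varrho$ commutes with translations of the noise, with $\E[\,\cdot\,|\,\cG]$ and with affine functions. It also satisfies $P_\varrho\int\langle\Phi,dW\rangle=\varrho\int\langle P_\varrho\Phi,dW\rangle$. Define $\widetilde u$ and $\widetilde X$ like $u$ and $X$, with $\sigma/\varrho$ in place of $\sigma$. Then $P_\varrho\widetilde u$ is a homogeneous solution of \eqref{mild}, and therefore
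\begin{equation}\label{nelson}
u=P_\varrho\widetilde u,\qquad\overline u=P_\varrho\E[\widetilde u\,|\,\cG],\qquad X=P_\varrho\widetilde X .
\end{equation}
So the $L^2$ bounds for $\widetilde u$ imply the $L^q$ bounds for $u$. The last assertion follows from Kolmogorov's continuity theorem.
\end{proof}

From now on $u$ is this continuous version and $\alpha=H/2$. Conditional expectation is a contraction, so $\overline S$ is bounded and $\alpha$-H\"older continuous in every $L^q(\P)$, uniformly in $\Lambda$. In the rest of this section $\kappa>0$ may decrease from line to line. It depends only on $k$, $\beta$ and the H\"older exponent of $u_0$. Let $S^\flat$ be the spatial convolution of $\overline S$ with a smooth compactly supported mollifier of width $\Lambda^{-1/(2k+6)}$.

\begin{lemma}\label{optics}
For all $q\ge2$,
\[
N(X)\le C\Lambda^{-H},\qquad N(\overline S-S^\flat)\le C\Lambda^{-\kappa},\qquad N(\cI^>[S^\flat]-X)\le C\Lambda^{-H-\kappa}.
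\]
\end{lemma}

\begin{proof}
By \eqref{bdg} and \eqref{Phi}, $N(\cX[Z])\le C\Lambda^{-H}N(Z)$. This gives the first bound, and the second follows from H\"older continuity. For the third, it is now enough to estimate $\cI^>[S^\flat]-\cX[S^\flat]$.

Fix $p$ and $s<t$, and put $r=t-s$. Let $f=\chi(\cdot-x)S^\flat(s,\cdot)$, where $\chi\in C_c^\infty$ equals one on the ball of radius $T+1$. For $\xi=\rho w$ with $\rho>\Lambda$, Fourier inversion shows that the Fourier transforms of the two integrands differ by
\[
\frac1{(2\pi)^k}\int e^{-ix\cdot(\xi-\zeta)}\bigg[\frac{\sin(r|\xi-\zeta|)}{|\xi-\zeta|}-\frac{\sin(r(\rho-w\cdot\zeta))}{\rho}\bigg]\widehat f(\zeta)\,d\zeta .
\]
The bracket is at most $C(1+|\zeta|^2)\rho^{-2}$ in absolute value. This follows from Taylor's formula when $|\zeta|\le\rho/2$, and from the trivial bound $T+1$ otherwise. By the Cauchy--Schwarz inequality and the choice of the width,
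\[
\int(1+|\zeta|^2)|\widehat f(\zeta)|\,d\zeta\le C\sum_{|j|\le k+3}\|\partial^jf\|_{L^2(\R^k)}=O_*(\Lambda^{1/2}).
\]
Since $\int_{|\xi|>\Lambda}|\xi|^{\beta-k-4}d\xi=C\Lambda^{-2H-2}$, we get $N(\cI^>[S^\flat]-\cX[S^\flat])\le C\Lambda^{-H-1/2}$ from \eqref{bdg}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
\emph{Step 1: the conditional covariance.} The integrand of $X$ is $\cG$-measurable and $W^>$ is independent of $\cG$. Hence $X$ is conditionally centered Gaussian, with covariance $\sC(p,p')=\int_0^{t\wedge t'}\langle\Phi_p(s),\Phi_{p'}(s)\rangle_\cH\,ds$. We claim that
\begin{equation}\label{covA}
\sC(p,p')=\frac c2\int_{\Sp^{k-1}}A(p,p',w)F(\ell_w(p'-p))\,dw+O_*(\Lambda^{-2H-\alpha}),
\end{equation}
where $A(p,p',w)=\int_0^{t\wedge t'}a_p(s,w)a_{p'}(s,w)\,ds$ and the amplitudes $a_p$ are those of $\overline S$.

Insert \eqref{Phi} and use polar coordinates. There are four terms. The two that pair equal directions add up to the main term, after the substitution $w\mapsto-w$ in one of them. The other two are bounded by
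\[
\frac c4\int_{\Sp^{k-1}}dw\int_\Lambda^\infty\frac{d\rho}{\rho^{1+2H}}\bigg|\int_0^{t\wedge t'}e^{2i\rho s}a_p(s,\pm w)a_{p'}(s,\mp w)\,ds\bigg| .
\]
The product of the amplitudes is bounded and $\alpha$-H\"older in $s$ in every $L^q(\P)$, while the exponential changes sign under $s\mapsto s+\pi/(2\rho)$. Averaging the inner integral with its shift shows that it is $O_*(\rho^{-\alpha})$. This proves \eqref{covA}. The same calculation applies to $X^w$ when $k=1$.

Integration by parts gives
\begin{equation}\label{Fdecay}
|F(z)|\le C\Lambda^{-2H}(1+\Lambda|z|)^{-1}.
\end{equation}
If $k\ge2$, then $\int|\ell_w(h)|^{-1/4}dw$ is bounded over unit vectors $h=(\tau,y)$. Indeed, if $|y|\le1/2$, then $|\ell_w(h)|\ge1/3$. Otherwise $\{w:|\ell_w(h)|\le z\}$ lies in a slab of width $4z$ and has surface measure at most $C\sqrt z$. It follows that
\begin{equation}\label{sphere}
\int_{\Sp^{k-1}}|F(\ell_w(h))|\,dw\le C\Lambda^{-2H}(1+\Lambda|h|)^{-1/4},\qquad h\in\R^{1+k},\ k\ge2 .
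\end{equation}

\emph{Step 2: proof of \eqref{approx} for $k\notin\{2,3\}$.} Let $v=\overline u$ and $\eps\le1/\Lambda$. In every dimension, \eqref{mild} and \eqref{cond} give
\begin{align}
v&=u_0+\cI^\le[\overline S]+\cJ\big[\overline{b(u)}\big],\label{v}\\
u-v&=\cI^>[\overline S]+\cI[S-\overline S]+\cJ\big[b(u)-\overline{b(u)}\big].\label{uv}
\end{align}
Suppose that $k=1$, or that $k\ge4$ and $q=2$. By Lemmas \ref{basic}(i) and \ref{optics}, $N(\cI^>[\overline S])\le C\Lambda^{-\kappa}$. For $f\in\{\sigma,b\}$ the field $f(v)$ is $\cG$-measurable, so
\[
N_s\big(f(u)-\overline{f(u)}\big)\le2N_s(f(u)-f(v))\le CN_s(u-v).
\]
Thus \eqref{uv}, Lemma \ref{basic}(i) and Gronwall's lemma yield
\begin{equation}\label{SS}
N(S-\overline S)\le CN(u-v)\le C\Lambda^{-\kappa}.
\end{equation}
Now write
\[
u-X=u_0+\cJ[b(u)]+\cI^\le[S^\flat]+\cI[S-S^\flat]+\big(\cI^>[S^\flat]-X\big).
\]
We have $M(u_0)\le C\Lambda^{-H-\kappa}$ by assumption. Lemma \ref{basic}(ii), Lemma \ref{optics} and \eqref{SS} then give $M(u-X)\le C\eps\Lambda^{1-H}+C\Lambda^{-H-\kappa}$. When $k\ge4$, this bound and \eqref{SS} extend to all $q$ by \eqref{nelson}. Hence \eqref{approx} holds.

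\emph{Step 3: the remainder for $k\in\{2,3\}$.} Let $R=u-v-X$. We show that
\begin{equation}\label{R}
R=O_*(\Lambda^{-H-\kappa}).
\end{equation}
For $f\in\{\sigma,b\}$, put $Y_f=f(v+X)-\overline{f(v+X)}$. The Lipschitz property gives
\begin{equation}\label{Y}
N(Y_f)\le CN(X)\le C\Lambda^{-H},\qquad N_s\big(f(u)-\overline{f(u)}-Y_f\big)\le CN_s(R).
\end{equation}
We need to improve the first bound for averages of $Y_f$.

Let $(U_i)$ be a centered Gaussian vector with covariance $(c_{ij})$, and let $\mu_i$ and $v_i$ be real numbers. Write $U_i=e_i\cdot g$ with $g$ a standard Gaussian vector. As a function of $g$, the sum $\Sigma=\sum_i\mu_if(v_i+U_i)$ has Lipschitz constant at most $\operatorname{Lip}(f)\max|\sum_i\pm\mu_ie_i|$, where the maximum is over all choices of signs. Gaussian concentration therefore gives
\[
\|\Sigma-\E\Sigma\|_q^2\le C_q\operatorname{Lip}(f)^2\sum_{i,j}|\mu_i\mu_jc_{ij}| .
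\]
Apply this conditionally on $\cG$, with $U_i=X(s,y_i)$, and then use Minkowski's inequality, \eqref{covA} and \eqref{sphere}. We obtain
\[
\Big\|\sum_i\mu_iY_f(s,y_i)\Big\|_q^2\le C\Lambda^{-2H}\sum_{i,j}|\mu_i\mu_j|\Big(\Lambda^{-\alpha}+(1+\Lambda|y_i-y_j|)^{-1/4}\Big).
\]
The field $Y_f$ is continuous in $L^q(\P)$, so we may pass from Riemann sums to integrals. Treating real and imaginary parts separately, we find that, for $r=t-s$ and all $\xi$,
\begin{equation}\label{cancel}
\big\|\widehat{G_pY_f(s)}(\xi)\big\|_q^2\le C\Lambda^{-2H}\iint\Big(\Lambda^{-\alpha}+(\Lambda|y-y'|)^{-1/4}\Big)G(r,dy)G(r,dy')\le C\Lambda^{-2H-2\kappa_1},
\end{equation}
where $2\kappa_1=\alpha\wedge\frac14$. Here we used $\iint|y-y'|^{-1/4}G(r,dy)G(r,dy')=Cr^{7/4}$.

Taking $\xi=0$ gives $N(\cJ[Y_b])\le C\Lambda^{-H-\kappa_1}$. To estimate $\cI[Y_\sigma]$, split the noise at the frequency $\Lambda_1=2\Lambda^{\kappa_1}$. Below $\Lambda_1$ use \eqref{cancel} and \eqref{ball}, and above it use Lemma \ref{basic}(iii) and \eqref{Y}. This gives
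\[
N(\cI[Y_\sigma])\le C\Lambda_1^{1-H}\Lambda^{-H-\kappa_1}+C\Lambda_1^{-H}\sqrt{\log\Lambda_1}\,\Lambda^{-H}\le C\Lambda^{-H-\kappa}.
\]
Also $N(\cI^>[\overline S]-X)\le C\Lambda^{-H-\kappa}$, by Lemma \ref{optics} and Lemma \ref{basic}(iii) applied to $\overline S-S^\flat$. We insert these three bounds in \eqref{uv} and use \eqref{Y} and Lemma \ref{basic}(i) to get
\[
N_t(R)^2\le C\Lambda^{-2H-2\kappa}+C\int_0^tN_s(R)^2\,ds .
\]
Gronwall's lemma proves \eqref{R}. Since $u-v=X+R$, the estimate \eqref{SS} holds for $k\in\{2,3\}$ as well.

\emph{Step 4: proof of \eqref{approx} for $k\in\{2,3\}$.} By \eqref{R}, it remains to bound $M(v)$ for $\eps\le1/\Lambda$. For $f\in\{\sigma,b\}$, \eqref{R} and conditional Gaussianity give
\[
\overline{f(u)}(p)=\int_\R f\Big(v(p)+z\sqrt{\sC(p,p)}\Big)\frac{e^{-z^2/2}}{\sqrt{2\pi}}\,dz+O_*(\Lambda^{-H-\kappa}).
\]
If $|p-p'|\le1/\Lambda$, then \eqref{covA} and the H\"older continuity of $\overline S$ show that
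\[
\big|\sqrt{\sC(p,p)}-\sqrt{\sC(p',p')}\big|\le|\sC(p,p)-\sC(p',p')|^{1/2}=O_*(\Lambda^{-H-\alpha/2}).
\]
Hence $M_s(\overline{f(u)})\le CM_s(v)+C\Lambda^{-H-\kappa}$. By \eqref{v} and Lemma \ref{basic}(iii),
\[
M_t(v)^2\le C\eps^2\Lambda^{2-2H}\log\Lambda+C\Lambda^{-2H-2\kappa}+C\int_0^tM_s(v)^2\,ds,
\]
and \eqref{approx} follows from Gronwall's lemma.

\emph{Step 5: proof of \eqref{cov}.} By Lemma \ref{holder} and \eqref{SS},
\begin{equation}\label{AV}
\begin{split}
V(p',w)&=V(p,w)+O_*(|p-p'|^\kappa),\\
A(p,p',w)&=V(p,w)+O_*(|p-p'|^\kappa+\Lambda^{-\kappa}).
\end{split}
\end{equation}
Together with \eqref{covA} and \eqref{Fdecay}, this proves \eqref{cov} for $X$ and for $X^w$.
\end{proof}

\section{Exact Uniform Modulus of Continuity}

Write $\delta_hu(p)=u(p+h)-u(p)$ and $\varphi(\eps)=\eps^H\sqrt{\log(1/\eps)}$. Let
\[
\gamma=c\int_0^\infty\frac{1-\cos\rho}{\rho^{1+2H}}\,d\rho=\frac{\pi c}{2\Gamma(3-\beta)\sin(\pi\beta/2)},
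\]
and define the nonnegative random functions $D_w$ and $D$ by
\[
D_w(p,h)^2=\gamma\,V(p,w)\,|\ell_w(h)|^{2H},\qquad D(p,h)^2=\int_{\Sp^{k-1}}D_w(p,h)^2\,dw .
\]
They are continuous in $(p,h)$ and homogeneous of degree $H$ in $h$.

\begin{theorem}\label{main}
Assume {\rm(A)} or {\rm(B)}. Let $I\subset[0,\infty)\times\R^k$ be a compact convex set of dimension $m\ge1$, and let $\Sp_I$ be the set of unit vectors parallel to its affine hull. Put
\[
\Theta(p,h)=\begin{cases}\sqrt{2m}\,D(p,h),&(k,m)\ne(1,2),\\ \sqrt2\,\big(D_1(p,h)+D_{-1}(p,h)\big),&(k,m)=(1,2).\end{cases}
\]
Then almost surely, for every continuous function $\psi:I\times\Sp_I\to[0,\infty)$,
\begin{equation}\label{UM}
\lim_{\eps\to0+}\sup_{\substack{p,p+h\in I\\0<|h|\le\eps}}\psi\Big(p,\frac h{|h|}\Big)\frac{|u(p+h)-u(p)|}{\varphi(|h|)}=\max_{p\in I,\ \be\in\Sp_I}\psi(p,\be)\,\Theta(p,\be).
\end{equation}
The same holds with $\varphi(\eps)$ in place of $\varphi(|h|)$.
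\end{theorem}

\begin{remark}
The choice $\psi=1$, $m=k+1$ gives \eqref{intro}. A time segment gives the temporal modulus, and a box at a fixed time gives the spatial modulus. The case $(k,m)=(1,2)$ is different because \eqref{sphere} fails: in one dimension, increments stay correlated along characteristics.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $T$ so that $I\subset[0,T-1]\times\R^k$. Let $\eps_n=e^{-\sqrt n}$, so that $\eps_{n+1}/\eps_n\to1$ and $\sum_n\eps_n^a<\infty$ for all $a>0$. We prove two statements. The first is
\begin{equation}\label{U}
\limsup_{n\to\infty}\sup_{\substack{p,p+h\in I\\|h|\le\eps_n}}\bigg(\frac{|\delta_hu(p)|}{\varphi(\eps_n)}-\Theta(p,h/\eps_n)\bigg)\le0\quad\text{a.s.}
\end{equation}
The second is that, for each $p_*$ in the relative interior of $I$, each $\be\in\Sp_I$ and each $\mu\in(0,1)$,
\begin{equation}\label{L}
\liminf_{n\to\infty}\sup_{p\in I,\ |p-p_*|\le\eps_n^{1-\mu}}\frac{\delta_{\eps_n\be}u(p)}{\varphi(\eps_n)}\ge\sqrt\mu\,\Theta(p_*,\be)\quad\text{a.s.}
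\end{equation}
These imply the theorem. Indeed, \eqref{U} applied to $\eps_{n+1}<|h|\le\eps_n$ gives the upper bound in \eqref{UM}. Applying \eqref{L} to a countable dense set of triples $(p_*,\be,\mu)$ gives the lower bound for the version with $\varphi(\eps)$. That version has the smaller supremum, since $\varphi$ increases near zero. The null sets do not depend on $\psi$.

\emph{Preliminary estimates.} Write $\eps=\eps_n$, with $n$ large. Fix $\eta\in(0,1/4)$, and take $\Lambda=\eps^{-\theta}$, where $\theta\in(1/2,1)$ is so close to $1$ that
\[
(H+\kappa)\theta>H,\qquad2H\theta+\kappa\eta>2H,\qquad2H\theta+(\theta+\eta-1)/4>2H .
\]
Thus $X$ and $\cG$ depend on $n$. We write $\Var_\cG$ for the conditional variance, and $\iota>0$ for a sufficiently small exponent that does not depend on $n$. By \eqref{cov} and \eqref{AV}, for $|h|\le4\eps^\eta$,
\begin{equation}\label{var0}
\Var_\cG(\delta_hX(p))=c\int_{\Sp^{k-1}}V(p,w)\big(F(0)-F(\ell_w(h))\big)dw+O_*(\eps^{2H+2\iota}).
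\end{equation}
Moreover, $c(F(0)-F(z))=\gamma|z|^{2H}+O(z^2\Lambda^{2-2H})$. Combining this with \eqref{approx}, we get, for $|h|\le2\eps$,
\begin{equation}\label{inc}
\delta_hu(p)=\delta_hX(p)+O_*(\eps^{H+\iota}),\qquad\Var_\cG(\delta_hX(p))=D(p,h)^2+O_*(\eps^{2H+\iota}).
\end{equation}
If $k\ge2$, then \eqref{cov} and \eqref{sphere} give
\begin{equation}\label{decor}
\E[X(p)X(p')\,|\,\cG]=O_*(\eps^{2H+\iota})\qquad\text{for }\ \tfrac12\eps^{1-\eta}\le|p-p'|\le4\eps^\eta .
\end{equation}

Suppose that $k=1$. Then the variance formula in \eqref{inc} also holds for $X^w$, with $D_w$ in place of $D$. By \eqref{Fdecay}, the bound \eqref{decor} holds for $X^w$ if in addition $|\ell_w(p-p')|\ge\eps^{1-\eta}/C$, and it holds for $X$ if this is true for both values of $w$. Finally, \eqref{var0} for $X^w$ and conditional Gaussianity give
\begin{equation}\label{char}
\delta_hX^w(p)=O_*(\eps^{H+\iota})\qquad\text{if }\ \ell_w(h)=0\ \text{ and }\ |h|\le4\eps^\eta .
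\end{equation}
For $k=1$ we put $f_w=(1/2,w/2)$, so that $\ell_w(f_w)=1$ and $\ell_w(f_{-w})=0$.

We will apply these estimates to deterministic families of at most $\eps_n^{-C}$ points and increments. By Markov's inequality with a large $q$ and the Borel--Cantelli lemma, an error $O_*(\eps_n^{a+\iota})$ is almost surely $o(\eps_n^a)$, uniformly over such a family. We use this without further comment.

\emph{Proof of \eqref{U}.} Fix a basis of the direction space of $I$, taking $f_1,f_{-1}$ if $(k,m)=(1,2)$. Consider a lattice in the affine hull of $I$ generated by $\eps^{1+\eta}$ times this basis. Let $\mathcal P_n$ be the set of pairs $(p,h)$ such that $p$ and $p+h$ are lattice points in $I$ and $|h|\le2\eps$. It has at most $C\eps^{-m(1+2\eta)}$ elements. For all $a>0$,
\begin{equation}\label{tail}
\P\Big(|\delta_hX(p)|^2>2a\log(1/\eps)\Var_\cG(\delta_hX(p))\Big)\le2\eps^a .
\end{equation}
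Suppose that $(k,m)\ne(1,2)$, and take $a=m(1+5\eta)$. The Borel--Cantelli lemma and \eqref{inc} show that almost surely, uniformly over $\mathcal P_n$,
\begin{equation}\label{net}
|\delta_hu(p)|\le\big(\sqrt{1+5\eta}\;\Theta(p,h/\eps)+o(1)\big)\varphi(\eps).
\end{equation}

If $(k,m)=(1,2)$, let $\pi_wp=p+zf_{-w}$, where $z\in[0,\eps^\eta)$ is chosen so that $\ell_{-w}(\pi_wp)\in\eps^\eta\mathbb Z$. By \eqref{char}, $\delta_hX^w(p)=\delta_hX^w(\pi_wp)+o(\eps^H)$ uniformly over $\mathcal P_n$. The number of distinct pairs $(\pi_wp,h)$ is at most $C\eps^{-1-\eta}\eps^{-\eta}\eps^{-2\eta}$. So we may apply \eqref{tail} to $X^w$ at these pairs with $a=1+5\eta$. This gives
\[
|\delta_hX^w(p)|\le\big(\sqrt{2(1+5\eta)}\,D_w(p,h/\eps)+o(1)\big)\varphi(\eps)
\]
uniformly over $\mathcal P_n$. Summing over $w$ proves \eqref{net} in this case too.

By convexity, each point of $I$ is within $C\eps^{1+\eta}$ of a lattice point in $I$. By Lemma \ref{holder}, moving a point by this distance changes $u$ by $o(\eps^H)$. Since $\Theta$ is uniformly continuous on compact sets, \eqref{net} extends to all $p,p+h\in I$ with $|h|\le\eps$. Letting $\eta\to0$ along a sequence gives \eqref{U}.

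\emph{Proof of \eqref{L}.} As in \cite{LZ26}, we use Slepian's lemma \cite[Lemma 5.5.1]{MR}, but we apply it conditionally on $\cG$. Let $U_1,\dots,U_L$ be jointly Gaussian standard variables with correlations at most $\eta$, and let $g_0,\dots,g_L$ be independent standard Gaussian variables. Slepian's lemma says that $\max_iU_i$ stochastically dominates $\sqrt\eta\,g_0+\sqrt{1-\eta}\max_{i\ge1}g_i$. Hence, for large $L$,
\begin{equation}\label{slep}
\begin{split}
&\P\Big(\max_iU_i\le(1-\eta-\sqrt\eta)\sqrt{2\log L}\Big)\\
&\qquad\le\P\big(g_0\le-\sqrt{2\log L}\big)+\P\big(g_1\le\sqrt{2(1-\eta)\log L}\big)^L\le2/L .
\end{split}
\end{equation}
Take $\eta<\mu\wedge(1-\mu)$, and put $c_\eta=(1-\eta-\sqrt\eta)\sqrt{\mu-\eta}$.

First let $k\ge2$. Choose $L\asymp\eps^{-m(\mu-\eta)}$ points $p_i\in I$ within distance $\eps^{1-\mu}$ of $p_*$ and at mutual distances at least $\eps^{1-\eta}$. By \eqref{inc} and \eqref{decor}, almost surely the variables $\delta_{\eps\be}X(p_i)$ have conditional variances $(D(p_*,\be)^2+o(1))\eps^{2H}$ and conditional covariances $o(\eps^{2H})$, uniformly in the indices. Let $\Omega_n\in\cG$ be the event that all these variances are positive and all the conditional correlations are at most $\eta$. On $\{D(p_*,\be)>0\}$, the event $\Omega_n$ almost surely occurs for all large $n$. Apply \eqref{slep} conditionally on $\cG$, on $\Omega_n$, to the normalized increments. The bound $2/L$ is summable in $n$, so almost surely on $\{D(p_*,\be)>0\}$,
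\begin{equation}\label{max}
\max_i\delta_{\eps\be}X(p_i)\ge\big(c_\eta\sqrt{2m}\,D(p_*,\be)-o(1)\big)\varphi(\eps).
\end{equation}
This also holds on $\{D(p_*,\be)=0\}$, because there \eqref{tail} gives $\delta_{\eps\be}X(p_1)=o(\varphi(\eps))$. Now \eqref{L} follows from \eqref{inc} on letting $\eta\to0$.

Next let $k=m=1$. If $\ell_1(\be)\ell_{-1}(\be)\ne0$, then \eqref{decor} is available along $I$ and the same proof applies. If $\ell_w(\be)=0$, then $D(p_*,\be)=D_{-w}(p_*,\be)$, and the increments of $X^w$ are $o(\eps^H)$ by \eqref{char}. We then apply the argument to $X^{-w}$.

Finally let $(k,m)=(1,2)$. Put $p_{ij}=p_*+\eps^{1-\eta}(if_1+jf_{-1})$ for $0\le i,j<\lfloor\eps^{\eta-\mu}\rfloor$. These points are within $\eps^{1-\mu}$ of $p_*$. By \eqref{inc} and \eqref{char}, uniformly in $i$ and $j$,
\[
\delta_{\eps\be}u(p_{ij})=\delta_{\eps\be}X^1(p_{i0})+\delta_{\eps\be}X^{-1}(p_{0j})+o(\eps^H).
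\]
The two terms can be maximized separately. The proof of \eqref{max} applies to each, with $L=\lfloor\eps^{\eta-\mu}\rfloor$, and bounds the two maxima from below by $(c_\eta\sqrt2\,D_w(p_*,\be)-o(1))\varphi(\eps)$ for $w=1$ and $w=-1$. Adding these bounds and letting $\eta\to0$ proves \eqref{L}.
\end{proof}

If increments are normalized by $D$, the constant no longer depends on the coefficients.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, suppose that $I\subset(0,\infty)\times\R^k$ and that $\sigma(u(0,x))\ne0$ for all $x$. Then
\[
\lim_{\eps\to0+}\sup_{\substack{p,p+h\in I\\0<|h|\le\eps}}\frac{|u(p+h)-u(p)|}{D(p,h)\sqrt{\log(1+D(p,h)^{-1})}}=2\sqrt{\frac m{2-\beta}}\quad\text{a.s.}
\]
In particular, the constant in \eqref{LX} is $K=2\sqrt{(k+1)/(2-\beta)}$ for every $k\ge1$ and every admissible $\beta$.
\end{corollary}

\begin{proof}
By continuity of $u$, we have $V(p,w)>0$ whenever $t>0$. So $D$ is positive on $I\times\Sp_I$, and $\log(1+D(p,h)^{-1})\sim H\log(1/|h|)$ uniformly as $h\to0$. For every $p\in I$,
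\begin{equation}\label{ratio}
\max_{\be\in\Sp_I}\Theta(p,\be)/D(p,\be)=\sqrt{2m}.
\end{equation}
This is clear unless $(k,m)=(1,2)$. In that case $\sqrt2(D_1+D_{-1})\le2D$, with equality when $D_1=D_{-1}$, and such a direction exists by the intermediate value theorem. Theorem \ref{main} with $\psi=1/D$ now gives the limit $\sqrt{2m/H}$, as claimed.

The linear equation satisfies (A) or (B), and for it $V(p,w)=t$, so $D$ is deterministic. Taking second moments in \eqref{inc}, with $\eps_{n+1}<|h|\le\eps_n$, shows that $d(p,p+h)/D(p,h)\to1$ uniformly on $I$. The function $d$ is continuous. It is positive off the diagonal of $I\times I$, since $g_{p,s}$ determines $p$ for each $s<t$. Hence the constraints $d(p,p')\le\eps$ and $|p-p'|\le\eps$ lead to the same limit, and we take $m=k+1$.
\end{proof}

The same estimates measure the sets on which a given fraction of the modulus is attained. The following is the analogue of the theorem of Orey and Taylor \cite{OT74} for Brownian motion.

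\begin{theorem}\label{fast}
Under the assumptions of Corollary \ref{cor}, let $0<\lambda<1$ and
\[
E(\lambda)=\bigg\{p\in I:\ \limsup_{h\to0,\ p+h\in I}\frac{|u(p+h)-u(p)|}{D(p,h)\sqrt{2m\log(1/|h|)}}\ge\lambda\bigg\}.
\]
Then $E(\lambda)$ has Hausdorff dimension $m(1-\lambda^2)$ almost surely.
\end{theorem}

\begin{proof}
Let $0<\lambda'<\lambda$. Call a pair in $\mathcal P_n$ \emph{fast} if the event in \eqref{tail} occurs with $a=m(\lambda')^2$. The expected number of fast pairs is at most $C\eps_n^{-m(1+2\eta-(\lambda')^2)}$. By \eqref{inc}, Lemma \ref{holder} and the positivity of $D$, almost surely each point of $E(\lambda)$ is within $\eps_n$ of the base point of a fast pair for infinitely many $n$. If $s>m(1+2\eta-(\lambda')^2)$, the sum of $\eps_n^s$ over all $n$ and all fast pairs has finite expectation. Hence $\dim E(\lambda)\le s$. Letting $\eta\to0$ and $\lambda'\to\lambda$ gives the upper bound.

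For the lower bound we use the mass transference principle \cite[Theorems 2 and 3]{BV06} in the following form. Let $B(z_i,r_i)$ be balls of $I$ with $r_i\to0$, and let $0<s<m$. If $\limsup_iB(z_i,r_i^{s/m})$ has full $m$-dimensional measure in $I$, then $\limsup_iB(z_i,r_i)$ has Hausdorff dimension at least $s$.

Let $E_n$ be the set of $p\in I$ such that, for some $\be\in\Sp_I$,
\[
p+\eps_n\be\in I\quad\text{and}\quad|\delta_{\eps_n\be}u(p)|\ge\lambda\sqrt{2m}\,D(p,\be)\,\varphi(\eps_n).
\]
Fix $\mu\in(\lambda^2,1)$. Apply \eqref{L} to a countable dense set of directions, and use \eqref{ratio} and Fubini's theorem. We find that almost surely, almost every point of $I$ is within $\eps_n^{1-\mu}$ of $E_n$ for all large $n$. Choose a finite $\eps_n$-net in each $E_n$, and take the balls of radius $\eps_n^{1+\eta}$ about its points. These balls satisfy the hypothesis of the principle for every $s<m(1-\mu)/(1+\eta)$. By Lemma \ref{holder}, the oscillation of $u$ on such a ball is $o(\eps_n^H)$. So every point that lies in infinitely many of the balls belongs to $E(\lambda)$. Letting $\eta\to0$ and $\mu\to\lambda^2$ completes the proof.
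\end{proof}

\end{document}
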